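\documentclass{article}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\eps}{\epsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}[lemma]{Claim}
\newenvironment{proof}{\smallskip\noindent{\bf Proof:}}{\hspace*{\fill}$\Box$\par\medskip}
\newenvironment{proofof}[1]{\smallskip\noindent{\bf Proof of #1:}}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}
\title{Testing $k$-colorability and estimating Max-Cut in general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider testing $k$-colorability of graphs with $n$ vertices, average degree $d$ and no bound on the maximum degree, using degree, neighbor and pair queries. Ben-Eliezer, Kaufman, Krivelevich and Ron (SODA 2008) placed the query complexity of this problem between $\Omega(n/d)$ and $\min\{O(n),\widetilde O((n/d)^2)\}$. We prove the following for a small constant distance parameter $\eps$, allowing two-sided error.
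\begin{enumerate}
\item For every $k\ge2$, the distance to $k$-colorability can be estimated to within $\pm\eps$ with $O(\min\{n/\sqrt d,(n/d)^2\})$ queries. The dependence on $1/\eps$ is polynomial.
\item For every fixed $k\ge4$, testing $k$-colorability requires $\Omega(\min\{n/\sqrt d,(n/d)^2\})$ queries.
\item The same lower bound holds for approximating the size of a maximum cut to within a factor of $1\pm\eps$.
\end{enumerate}
This determines the complexity of both problems, up to constant factors, at every density. The algorithm uses colliding length-2 walks, as do the cycle testers of Eden, Levi and Ron (ICALP 2024).
\end{abstract}

\section{Introduction}

How much of a graph must be read in order to tell whether it is $k$-colorable or far from being so? Here ``far'' means that every $k$-coloring leaves more than an $\eps$-fraction of the edges monochromatic. The answer is known at the two extremes of density. For dense graphs, Goldreich, Goldwasser and Ron~\cite{GGR} showed that a constant number of queries is enough. For bounded-degree graphs, Bogdanov, Obata and Trevisan~\cite{BOT} showed that already for $k=3$ a linear number is needed.

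The general graph model~\cite{PR,KKR} covers all densities in between. For $k=2$, Kaufman, Krivelevich and Ron~\cite{KKR} showed that the complexity in this model is $\widetilde\Theta(\min\{\sqrt n,n/d\})$, where $d$ is the average degree. Larger $k$ was studied by Ben-Eliezer, Kaufman, Krivelevich and Ron~\cite{BKKR}, who compared four types of query access. For the standard type, in which both neighbor and pair queries are available, they proved an upper bound of $\min\{O(n),\widetilde O((n/d)^2)\}$ and a lower bound of $\Omega(n/d)$. At $d=\sqrt n$ these bounds are $n$ and $\sqrt n$, and for $d\le\sqrt n$ they leave open whether $o(n)$ queries can ever suffice.

In this work we show that, outside the range $d\ge n^{2/3}$, neither bound is the truth.

\subsection{Our results}

Let $\dist_k(G)$ denote the least fraction of monochromatic edges in a $k$-coloring of $G$. We assume throughout that $d\ge1$.

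\smallskip\noindent\textsf{Open problem (left by~\cite{BKKR}).}
\textit{Determine the query complexity of testing $k$-colorability in the general graph model, as a function of $n$ and $d$.}
\smallskip

We answer this for every $k\ge4$.

\begin{theorem}\label{thm:main}
For every fixed $k\ge4$ and every sufficiently small constant $\eps$, the query complexity of testing $k$-colorability of graphs with $n$ vertices and average degree $\Theta(d)$ is
\[\Theta\left(\min\left\{n/\sqrt d,\ (n/d)^2\right\}\right).\]
The same holds for approximating the size of a maximum cut to within a factor of $1\pm\eps$.
\end{theorem}

The two terms meet at $d=n^{2/3}$. A maximum cut contains a fraction $1-\dist_2(G)\ge1/2$ of the edges, so Theorem~\ref{thm:main} follows from the next two statements.

\begin{theorem}\label{thm:ub}
For every $k\ge2$ and $0<\eps<1$ there is an algorithm that, with probability at least $2/3$, estimates $\dist_k(G)$ to within $\pm\eps$ using
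$O(\eps^{-14}\log k\cdot\min\{n/\sqrt d,(n/d)^2\})$ queries. The bound $O(\eps^{-14}\log k\cdot n/\sqrt d)$ is attained without pair queries.
\end{theorem}

\begin{theorem}\label{thm:lb}
For $k=2$ and for every $k\ge4$ there is a constant $\eps_k>0$ such that the following holds for all sufficiently large $n$ and all $1\le d\le n$. Estimating $\dist_2$ to within $\pm\eps_2$, or testing $k$-colorability for $k\ge4$ with distance parameter $\eps_k$, requires $\Omega(\min\{n/\sqrt d,(n/d)^2\})$ queries on graphs with $n$ vertices and average degree $\Theta(d)$. Without pair queries, $\Omega(n/\sqrt d)$ queries are required.
\end{theorem}

In particular, $o(n)$ queries suffice whenever $d\to\infty$. The two theorems also determine the complexity when pair queries are forbidden, namely $\Theta(n/\sqrt d)$.

The results have three limitations. For $k=3$ we prove the upper bound but no matching lower bound. Our algorithm has two-sided error, so for one-sided error the complexity is determined (up to logarithmic factors, by Theorem~\ref{thm:lb} and~\cite{BKKR}) only for $d\ge n^{2/3}$. Finally, the algorithm saves queries and not time, as it performs an exhaustive search over its sample.

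\subsection{A high-level discussion of our algorithm and lower bound}

Our algorithm shares a sampling step with the work of Eden, Levi and Ron~\cite{ELR} on testing $C_k$-freeness in bounded-arboricity graphs. When a vertex has too many neighbors to read, their testers sample about the square root of that number and rely on the birthday paradox. They detect $4$-cycles as collisions of length-2 walks, and $6$-cycles as triangles in an auxiliary multigraph whose edges are length-2 paths. We use such collisions to estimate averages, and so to define a coloring.

\paragraph{The algorithm.}
As in~\cite{GGR}, we select a set of \emph{seeds}, try all ways of labeling them, and extend each labeling to a coloring of the graph. With $\Theta(n/d)$ seeds, a typical vertex $u$ is adjacent to a constant number of them. Finding these takes about $n/d$ pair queries or $d$ neighbor queries. Since $\Theta(n/d)$ vertices have to be colored in order to evaluate all the labelings, this leads to the bounds $(n/d)^2$ and $n$.

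Paths of length 2 are cheaper to find than edges. If each seed samples $\sqrt d$ neighbors, then about $n/\sqrt d$ vertices are marked, and $\sqrt d$ random neighbors of $u$ include a constant number of marked ones. So for $\sqrt d$ queries per vertex we can estimate averages over the auxiliary multigraph of length-2 paths. The difficulty is that these paths do not seem to say which vertices should get different colors. We show, by a regularization argument, that they are nevertheless enough: in some nearly optimal coloring, the color distribution of each vertex is a Lipschitz function of a two-step average.

\paragraph{The lower bound.}
The hard graphs for $C_4$-freeness in~\cite{ELR} have few hubs and many further vertices, each attached to a pair of hubs. Ours have a similar shape, with $N=\Theta(n/d)$ dense blocks, each of which encodes a variable. Each further vertex is attached to four blocks and encodes a linear equation, in the spirit of~\cite{BOT}.

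A tester can wander through many equations, but it does not know when it has returned to a block that it visited before. With $q$ queries it discovers about $(q+q^2/d)/N$ such returns, by pair queries or by collisions. We show that $\Omega(N)$ returns are needed to distinguish a satisfiable system from a random one. The tester can prescribe two of the four variables of an equation that it examines, so the examined equations are far from random. A potential function shows that the two remaining variables keep them linearly independent.

\subsection{Related work}

Besides the bounds quoted above, \cite{BKKR} contains stronger lower bounds for one-sided error testers that use only pair queries or only neighbor queries, as well as nearly tight bounds for group queries. Exhaustive search over a sample goes back to~\cite{GGR,AKK}. Samples of about $n/d$ vertices were used for Max-Cut in~\cite{BHHS,FLP,BDV}. Querying all pairs in such a sample gives the term $(n/d)^2$ up to logarithmic factors, so the new part of Theorem~\ref{thm:ub} is the term $n/\sqrt d$. Sublinear algorithms for Max-Cut on expanders and tolerant testers for bipartiteness are studied in~\cite{PY,Y}.

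Collisions of random walks were introduced to graph testing by Goldreich and Ron~\cite{GR}, and were used to estimate spectral embeddings in~\cite{GKLMS}. Claim~\ref{clm:fixed} is similar in spirit to the regularity lemma of~\cite{TTV}. Our way of sampling edges is a simple variant of the one in~\cite{EMR}. Counting linear dependencies by a Fourier sum is standard for random sparse vectors~\cite{Calkin}, and Claim~\ref{clm:indep} is an adaptive version of that count.

\subsection{Organization}
Section~\ref{sec:prel} fixes notation. Theorem~\ref{thm:ub} is proved in Section~\ref{sec:ub} and Theorem~\ref{thm:lb} in Section~\ref{sec:lb}.

\section{Preliminaries}\label{sec:prel}

The input is a simple graph $G=(V,E)$ with $n$ vertices, $m$ edges and average degree $d=2m/n$. We write $d(v)$ for the degree of $v$, and $u\sim v$ if $uv\in E$. An algorithm may ask for the degree of a vertex, for its $i$th neighbor, and whether two vertices are adjacent. It is given $n$ and $d$.\footnote{Our algorithm uses $d$ only to set sample sizes, so a constant-factor approximation would do. The lower bound holds when $d$ is known exactly.} A tester must accept if $\dist_k(G)=0$ and reject if $\dist_k(G)>\eps$, in each case with probability at least $2/3$.

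Consider functions from the non-isolated vertices to $\mathbb R$ or $\mathbb R^k$. Let $\pi(u)=d(u)/2m$, and define
\[\langle f,f'\rangle=\sum_u\pi(u)\,f(u)\cdot f'(u),\qquad \|f\|^2=\langle f,f\rangle,\qquad Pf(u)=\frac1{d(u)}\sum_{v\sim u}f(v).\]
The operator $P$ is self-adjoint and has norm at most $1$. We write $|\cdot|$ for the Euclidean norm, and $\one_w$ and $\one_H$ for the indicators of a vertex $w$ and a set $H$. For an isolated vertex $w$ we set $P\one_w=0$.

A \emph{fractional coloring} $\chi$ assigns to each vertex a probability vector in $\mathbb R^k$. Ordinary colorings are those that use only the unit vectors $e_1,\dots,e_k$. Let
\[\cost(\chi)=\langle\chi,P\chi\rangle=\frac1m\sum_{uv\in E}\chi(u)\cdot\chi(v).\]
This is the expected fraction of monochromatic edges when the vertices draw their colors independently, so $\cost(\chi)\ge\dist_k(G)$. We denote by $\Pi$ the Euclidean projection from $\mathbb R^k$ to the set of probability vectors. It does not increase distances.

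\section{An upper bound of $O(\min\{n/\sqrt d,(n/d)^2\})$ for estimating $\dist_k$}\label{sec:ub}

A \emph{labeling} is a sequence $\lambda=(\lambda_1,\dots,\lambda_s)$ in which each $\lambda_i$ has the form $e_c-e_{c'}$. There are at most $k^{2s}$ labelings. All random neighbors below are drawn uniformly and independently.

\medskip\noindent\textsf{Estimate-distance}$(n,d,k,\eps)$
\begin{enumerate}
\item Set $\Lambda=400/\eps^2$, $\zeta=10^{-5}(\eps/\Lambda)^2$, $s=\lceil n/(\zeta d)\rceil$, $t=\lceil\sqrt d/\zeta\rceil$ and $r=\Theta(s\log k/\eps^2)$.
\item Select seeds $w_1,\dots,w_s\in V$ uniformly and independently, and query their degrees.
\item Define weights $K(u,i)$, for non-isolated $u$ and $i\in[s]$, in one of two ways. The weights of $u$ are computed when first needed and are then stored.
\begin{enumerate}
\item\label{st:col} If $d\le n^{2/3}$ or pair queries are unavailable, each non-isolated seed $w_i$ draws $t_i=\lceil t\,d(w_i)/d\rceil$ random neighbors. Let
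\[\xi_i(x)=\frac{n\,d(w_i)}{s\,t_i\,d(x)}\cdot(\text{number of times $w_i$ drew $x$}),\]
with $\xi_i=0$ for isolated seeds. A vertex $u$ draws $t$ random neighbors $x_1,\dots,x_t$, and $K(u,i)=\frac1t\sum_j\xi_i(x_j)$.
\item\label{st:pair} Otherwise, $K(u,i)=n/(s\,d(u))$ if $u\sim w_i$, and $K(u,i)=0$ if not.
\end{enumerate}
\item\label{st:edges} Repeat $r$ times: select a seed with probability proportional to its degree, a random neighbor $u$ of the seed, and a random neighbor $v$ of $u$. Record $(u,v)$ and compute the weights of $u$ and $v$.
\item For each labeling $\lambda$ let $\chi_\lambda(u)=\Pi\big(\Lambda\sum_iK(u,i)\lambda_i\big)$. Return the minimum over $\lambda$ of the average of $\chi_\lambda(u)\cdot\chi_\lambda(v)$ over the recorded edges.
\end{enumerate}

For the analysis we imagine that the weights of all vertices are fixed before Step~\ref{st:edges}, so that each $\chi_\lambda$ is a fractional coloring of $G$. We begin with the structural claim, and then prove two claims about the sampling.

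\begin{claim}\label{clm:fixed}
There are fractional colorings $\chi$ and $\chi^*$ such that $\cost(\chi)\le\dist_k(G)+\eps/10$ and, for $f=\chi^*-\chi$ and every non-isolated $u$,
\[\chi(u)=\Pi\big(\Lambda\,P^2f(u)\big).\]
\end{claim}
\begin{proof}
Let $\chi^*$ be an optimal coloring, and let $\chi$ minimize $\|\chi\|^2+\Lambda\|P(\chi^*-\chi)\|^2$ over all fractional colorings. The value at $\chi^*$ is $1$, so $\|Pf\|\le\Lambda^{-1/2}$. Hence
\[\cost(\chi)-\cost(\chi^*)=-\langle\chi+\chi^*,Pf\rangle\le2\Lambda^{-1/2}=\eps/10.\]
The gradient of the objective at $\chi$ is $2(\chi-\Lambda P^2f)$, and the constraints on different vertices are separate. By optimality, $(\chi(u)-\Lambda P^2f(u))\cdot(a-\chi(u))\ge0$ for every $u$ and every probability vector $a$. This condition characterizes the projection.
\end{proof}

\begin{claim}\label{clm:seeds}
Let $\phi$ be a function, and suppose that the pairs $(w_i,\lambda_i)$ are independent, that $|\lambda_i|^2\le2$, and that $\Ex[\lambda_i\mid w_i]=\phi(w_i)$ whenever $w_i$ is not isolated. Then $\hat g=\frac ns\sum_i\lambda_iP\one_{w_i}$ satisfies $\Ex\hat g=P\phi$ and $\Ex\|\hat g-P\phi\|^2\le2\zeta$.
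\end{claim}
\begin{proof}
The mean is $\sum_w\phi(w)P\one_w=P\phi$. For the variance, note that
\[\sum_w\|P\one_w\|^2=\sum_u\sum_{w\sim u}\frac{\pi(u)}{d(u)^2}\le\frac n{2m}=\frac1d.\]
The $s$ terms of $\hat g$ are independent, so the variance is at most $s\cdot\frac{n^2}{s^2}\cdot\frac2{nd}\le2\zeta$.
\end{proof}

Let $\eta=\eps/10$ and $H=\{u:d(u)\ge\eta d\}$. The vertices outside $H$ have total $\pi$-measure at most $\eta$. Let $f$ be as in Claim~\ref{clm:fixed}.

\begin{claim}\label{clm:weights}
There is a random labeling $\lambda$ such that $F(u)=\sum_iK(u,i)\lambda_i$ satisfies $\Ex\|\one_H(F-P^2f)\|^2\le10\zeta$.
\end{claim}
\begin{proof}
Both $f(w)$ and $Pf(w)$ are differences of two probability vectors, so each is the mean of a random vector of the form $e_c-e_{c'}$.

If Step~\ref{st:pair} is used, choose $\lambda_i$ with mean $Pf(w_i)$. Then $F=\hat g$, and Claim~\ref{clm:seeds} applies with $\phi=Pf$.

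If Step~\ref{st:col} is used, choose $\lambda_i$ with mean $f(w_i)$, and let $g=\sum_i\lambda_i\xi_i$. Since $\Ex[\xi_i\mid w_i]=\frac nsP\one_{w_i}$, the mean of $g$ given the seeds and the labels is $\hat g$. Let $Q$ be a linear operator of norm at most $1$. The draws are independent and $d(w_i)/t_i\le d/t$, so given the seeds and the labels, the variance of $Qg$ is at most
\[\sum_i 2t_i\left(\frac{n\,d(w_i)}{s\,t_i}\right)^2\frac1{d(w_i)}\sum_{x\sim w_i}\frac{\|Q\one_x\|^2}{d(x)^2}
\le\frac{2n^2d}{s^2t}\sum_i\sum_{x\sim w_i}\frac{\|Q\one_x\|^2}{d(x)^2}.\]
Averaging over the seeds and adding the variance from Claim~\ref{clm:seeds} gives
\begin{equation}\label{eq:var}
\Ex\|Q(g-Pf)\|^2\le2\zeta+\frac{2nd}{st}\sum_x\frac{\|Q\one_x\|^2}{d(x)}.
\end{equation}
We use this twice. When $Q$ is the identity, the sum in~\eqref{eq:var} is at most $1/d$. As $\Ex g=Pf$ and $\|Pf\|^2\le2$, we get
\[\Ex\|g\|^2\le2+2\zeta+\frac{2n}{st}.\]
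When $Q=\one_HP$, we have $\|Q\one_x\|^2=\sum_{u\in H,\,u\sim x}\frac1{2m\,d(u)}\le\frac{d(x)}{2m\eta d}$, so the sum is at most $1/(\eta d^2)$. Since $1/t\le\zeta\le\eta$, we get
\[\Ex\|\one_H(Pg-P^2f)\|^2\le2\zeta+\frac{2\zeta}{\eta t}\le4\zeta.\]

Finally, $F(u)$ is the average of $g$ over $t$ random neighbors of $u$. Given $g$, its mean is $Pg(u)$, and the $\pi$-average of its variance is at most $\|g\|^2/t$. Therefore
\[\Ex\|\one_H(F-P^2f)\|^2\le4\zeta+\frac{2+2\zeta}t+\frac{2n}{st^2}\le10\zeta,\]
where we used $n/(st^2)\le\zeta^3$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:ub}}
We first show that some $\chi_\lambda$ is nearly optimal. By Claim~\ref{clm:weights} and Markov's inequality, with probability at least $0.95$ there is a labeling $\lambda$ for which $\|\one_H(F-P^2f)\|\le\sqrt{200\zeta}$. By Claim~\ref{clm:fixed}, $|\chi_\lambda(u)-\chi(u)|\le\Lambda|F(u)-P^2f(u)|$. At most a $2\eta$-fraction of the edges have an endpoint outside $H$. On any other edge $uv$, replacing $\chi$ by $\chi_\lambda$ changes the cost by at most $|\chi_\lambda(u)-\chi(u)|+|\chi_\lambda(v)-\chi(v)|$. Thus
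\[\cost(\chi_\lambda)\le\cost(\chi)+2\eta+2\Lambda\sqrt{200\zeta}\le\dist_k(G)+0.4\eps.\]
On the other hand, every $\chi_\lambda$ has cost at least $\dist_k(G)$.

We next consider the recorded edges. Let $h=\frac ns\sum_iP\one_{w_i}$. By Claim~\ref{clm:seeds} with $\phi=1$ and $\lambda_i=1$, with probability at least $0.95$ we have $\|h-1\|\le\sqrt{40\zeta}\le\eps/10$. The vertex $u$ in Step~\ref{st:edges} has distribution $\pi h/\langle h,1\rangle$, whose total variation distance from $\pi$ is at most $\|h-1\|$. So the recorded edges are independent samples from a distribution that is $\eps/10$-close to uniform. By Hoeffding's inequality and a union bound over the labelings, with probability at least $0.95$ the average computed for every $\lambda$ is within $0.2\eps$ of $\cost(\chi_\lambda)$. The output is then within $0.6\eps$ of $\dist_k(G)$.

It remains to count queries. In Step~\ref{st:col} the seeds draw at most $s(t+1)$ neighbors in expectation. We abort if they draw more than $20$ times this number, which happens with probability at most $0.05$. Step~\ref{st:edges} makes $O(rt)$ queries under Step~\ref{st:col} and $O(rs)$ queries under Step~\ref{st:pair}. Since $\zeta=\Theta(\eps^6)$, the stated bounds follow.
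\end{proofof}

\section{A lower bound of $\Omega(\min\{n/\sqrt d,(n/d)^2\})$ for $k$-colorability and Max-Cut}\label{sec:lb}

Fix $k=2$ or $k\ge4$. Constants in this section may depend on $k$. We define two distributions over graphs, reduce the task of distinguishing them to a game, and then analyze the game.

\subsection{The two distributions}

Let $\Gamma=\F_2$ if $k=2$ and $\Gamma=\F_2^2$ if $k\ge4$. Identify the set of colors with $\Gamma\cup C_0$, where $C_0$ is a set of $k-|\Gamma|$ \emph{extra} colors. Let $N\ge2000$ and $D\ge D_0$ be integers, for a sufficiently large constant $D_0$, and let $S=12D$.

The set $X$ of \emph{variables} is the union of four disjoint sets $X_1,\dots,X_4$ of size $N$. There are $D$ independent \emph{layers}. Each is a uniformly random partition of $X$ into $N$ \emph{quadruples} $(x_1,\dots,x_4)$ with $x_i\in X_i$. Quadruples in different layers are regarded as distinct. Each quadruple $w$ has a \emph{shift} $b_w\in\Gamma$. The graph has two kinds of vertices.
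\begin{itemize}
\item Each variable $x$ has a \emph{block}, which is a complete $k$-partite graph with \emph{classes} $(x,a)$ for $a\in\Gamma\cup C_0$. The vertices of a class are distinguished by an \emph{index} in $[S]$.
\item Each quadruple $w=(x_1,\dots,x_4)$ has one \emph{connector} for every $(a_1,\dots,a_4)\in\Gamma^4$ with $\sum_ia_i=b_w$. For $i=1,\dots,4$, this connector is adjacent to all vertices of the class $(x_i,a_i)$ and of the classes $(x_i,a)$ with $a\in C_0$.
\end{itemize}
There are $\Theta(ND)$ vertices, all of degree $\Theta(D)$. The degree of a vertex depends only on whether it is a connector, belongs to an extra class, or belongs to another class. In particular, $m=\Theta(ND^2)$ is not random.

The two distributions differ only in the shifts. In $\calD_0$ we draw a uniform $\sigma:X\to\Gamma$ and set $b_w=\gamma+\sum_i\sigma(x_i)$, where $\gamma\in\Gamma$ is a fixed nonzero element. In $\calD_1$ the shifts are uniform and independent. In both, the vertex names and the order of every neighbor list are uniformly random.

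\begin{lemma}\label{lem:gap}
Let $\tau=8S$ if $k=2$ and $\tau=0$ if $k\ge4$. Every graph from $\calD_0$ has a $k$-coloring with at most $\tau ND$ monochromatic edges. With probability at least $0.99$, every $k$-coloring of a graph from $\calD_1$ has at least $(\tau+S/8)ND$ monochromatic edges.
\end{lemma}
\begin{proof}
In $\calD_0$, color the class $(x,a)$ by $a+\sigma(x)$ if $a\in\Gamma$, and by $a$ if $a\in C_0$. The blocks are properly colored. The four colors from $\Gamma$ seen by a connector sum to $\gamma\ne0$. If $k\ge4$, they are not all distinct, because the elements of $\F_2^2$ sum to $0$. So some color is free for the connector. If $k=2$, they split three to one. So each of the $8$ connectors of a quadruple can be colored at a cost of $S$ edges.

Now consider $\calD_1$ with the layers fixed. The vertices of a class are non-adjacent and have the same neighbors, so some optimal coloring is constant on every class. Fix a coloring of the classes. An improperly colored block contains at least $S^2=12SD$ monochromatic edges, and we charge $12S$ of them to each of the $D$ quadruples of its variable. The cost of a quadruple is the sum of its charges and the least cost of coloring its connectors. We claim that this is always at least $\tau$, and that it is at least $\tau+S$ with probability at least $1/4$ over $b_w$.

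This is clear if one of the four blocks is improperly colored, so suppose that none is.
\begin{itemize}
\item If $k=2$, the color patterns seen by the $8$ connectors are all the odd patterns or all the even patterns, each with probability $1/2$. The cost is $8S$ in the first case and $6\cdot2S=12S$ in the second.
\item If $k\ge4$, at most four colors are missing from the extra classes of all four blocks, and each of them appears on a non-extra class of every block. So there is a tuple $(a_1,\dots,a_4)$ whose connector would see all $k$ colors. This connector exists with probability $1/4$, and it costs at least $S$.
\end{itemize}
By the Chernoff bound, with probability at least $1-e^{-ND/32}$, at least $ND/8$ quadruples cost at least $\tau+S$. A union bound over the $k^{4kN}$ colorings of the classes completes the proof, as $D\ge D_0$.
\end{proof}

\subsection{A game with hidden variables}

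In the following game the layers and shifts are drawn as in $\calD_0$ or $\calD_1$, and a player refers to variables through \emph{handles}. A handle $z$ has a known \emph{type} $i\in[4]$, a hidden variable $x(z)\in X_i$, and a hidden \emph{mask} $o(z)\in\Gamma$. The masks are uniform and independent. There are three moves.
\begin{itemize}
\item \textsf{Draw}$(i)$ creates a handle whose variable is uniform in $X_i$.
\item \textsf{Compare}$(z,z')$, for distinct handles of the same type, reports whether $x(z)=x(z')$. If so, the comparison \emph{succeeds}, and $o(z)+o(z')$ is also reported.
\item \textsf{Expand}$(z,p)$ asks for the quadruple $w$ of layer $p$ that contains $x(z)$. Suppose that $\ell$ \emph{rows} have been created in this layer. If $z$ belongs to one of them, that row is returned. Otherwise $z$ is compared with the handle of its type in each of them, one at a time, and if a comparison succeeds then that row is returned.

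If all these comparisons fail, three new handles are created for the other variables of $w$. Together with $z$ they form a new row, and the player is told the \emph{value} of the row, which is $b_w$ plus the four masks. Each new handle is known to differ from its $\ell$ counterparts in the layer. We count these $3\ell$ inequalities as failed comparisons.
\end{itemize}

\begin{lemma}\label{lem:sim}
An algorithm that makes $q\le ND/20$ queries, of which $q'$ are pair queries, can be simulated under both $\calD_0$ and $\calD_1$ by one player whose expected number of comparisons is $q'+O(q^2/D)$.
\end{lemma}

\begin{lemma}\label{lem:game}
If a player makes at most $W=N^2/10^6$ comparisons, then its acceptance probabilities under $\calD_0$ and $\calD_1$ differ by at most $1/10$.
\end{lemma}

Before proving the two lemmas we derive the theorem.

\begin{proofof}{Theorem~\ref{thm:lb}}
Given $n$ and $d$, choose $N\ge2000$ and $D\ge D_0$ with $N=\Theta(n/d)$ and $D=\Theta(d)$, so that the construction has between $n/2$ and $n$ vertices. Pad it with isolated vertices whose names are known to the algorithm. By Lemma~\ref{lem:gap}, for a small enough constant $\eps_k$, an algorithm for either task distinguishes $\calD_0$ from $\calD_1$ with advantage at least $1/3-1/100$.

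Suppose that $q'\le cN^2$ and $q\le cN\sqrt D$ for a small constant $c$. Then the player of Lemma~\ref{lem:sim} makes at most $W/20$ comparisons in expectation. Stopping it before it exceeds $W$ changes each acceptance probability by at most $1/20$. The remaining advantage is greater than $1/5$, contradicting Lemma~\ref{lem:game}. Hence $q'=\Omega((n/d)^2)$ or $q=\Omega(n/\sqrt d)$.
\end{proofof}

\begin{proofof}{Lemma~\ref{lem:sim}}
We may assume that once the algorithm has read half of a neighbor list, it immediately reads the rest. This at most doubles $q$.

The player describes a block vertex by a handle $z$, a color $a$ and an index. The class meant is $(x(z),a+o(z))$ if $a\in\Gamma$, and $(x(z),a)$ otherwise. It describes a connector by a row and a tuple in $\Gamma^4$ whose sum is the value of the row. It stores a description of every vertex seen so far.

Whenever it produces a vertex, the player checks whether that vertex is already stored, and gives it a random unused name if it is not. For a connector no comparison is needed, since different rows are different quadruples. For a block vertex, it compares the handle with those of the stored vertices that have the same type and the same index. A successful comparison reports the sum of the masks, which is what is needed to translate between the two descriptions. Queries are answered as follows.
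\begin{itemize}
\item \emph{A new name} must be a uniformly random unseen vertex. The player generates uniform vertices until it gets an unseen one, which takes at most two attempts in expectation. A uniform block vertex takes a \textsf{Draw} and a uniform color and index. A uniform connector takes a \textsf{Draw}, an \textsf{Expand} in a uniform layer, and a uniform tuple.
\item \emph{Degree queries} are answered from the description.
\item \emph{A pair query} needs at most one comparison.
\item \emph{Neighbor queries.} Each neighbor of a stored vertex is specified either by a class and an index, or by a layer and the rank of a connector among the $O(1)$ adjacent connectors in that layer. The player picks a uniformly random specification not yet used for this vertex, and produces the corresponding neighbor, using \textsf{Expand} in the second case.
\end{itemize}
The answers have the correct distribution.

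At any time $O(q)$ block vertices and rows are stored. Apart from pair queries, a comparison is made only with a stored object that has the index or the layer just chosen. In an attempt to generate a uniform vertex, and in a neighbor query to a list of which less than half has been read, each index and each layer is chosen with probability $O(1/D)$. Such a step therefore makes $O(q/D)$ comparisons in expectation. Reading the second half of a list uses each index and layer $O(1)$ times, so it makes $O(q)$ comparisons, and it happens $O(q/D)$ times.
\end{proofof}

\subsection{The analysis of the game}

In this subsection we prove Lemma~\ref{lem:game}. We may assume that the player is deterministic. Since every new row contains three new handles, the incidence graph of rows and handles is a forest.

We give the player additional information. To \emph{expose} a handle is to reveal its variable and its mask. To \emph{open} a row is to expose all its handles. An unopened row with at least two exposed handles is \emph{ready}. After each comparison and each creation of a row, the following \emph{primary} exposures are made.
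\begin{enumerate}
\item If a comparison has succeeded, its two handles are exposed together.
\item Every handle that has taken part in at least $N/4$ comparisons is exposed. This is done one handle at a time.
\end{enumerate}
Each application of one of these rules is followed by a \emph{cascade}, which performs \emph{opening steps} as long as some row is ready. If two ready rows share an unexposed handle, the step opens both. Otherwise it opens a single ready row.

\begin{claim}\label{clm:cascade}
Every opening step opens either one row with exactly two unexposed handles, or two rows that have exactly two unexposed handles each and share one of them. The number of opening steps is at most the number of primary exposures.
\end{claim}
\begin{proof}
No row is ready before the primary exposures that start a cascade. Let $T$ be the subforest formed by these one or two handles and the rows opened so far in the cascade, together with their handles. Every ready row meets $T$, so $T$ always has at most two components. Two ready rows that share an unexposed handle form a path that leaves $T$ and returns to it. In a forest, such a path must join the two components of $T$, and there is at most one. So at any time there is at most one such pair of rows.

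Two handles exposed together have the same type, so a row contains at most one of them. An opening step exposes at most one handle of any other row, since otherwise there would be a cycle. Suppose that a step exposes a handle of a row that is already ready. Then this row shares an unexposed handle with a ready row, so it belongs to the unique pair and is opened in that step. Hence a ready row always has exactly two exposed handles. This proves the first statement.

For the second, consider the subforest of all exposed handles and opened rows. A primary exposure adds one component, and an opening step reduces the number of components.
\end{proof}

\begin{claim}\label{clm:fresh}
Under $\calD_1$, given the transcript so far and the variables of all other handles, the variable of an unexposed handle is uniform over at least $N/2$ values. The expected number of opening steps is at most $12W/N$.
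\end{claim}
\begin{proof}
Under $\calD_1$, the values of the rows and the masks are uniform and independent of the variables. Consider an assignment of variables to handles that is consistent with the transcript. Its probability is a product with a factor $1/N$ for each \textsf{Draw}, and a factor $(N-\ell)^{-3}$ for each row created in a layer that had $\ell$ rows. So all consistent assignments are equally likely.

An unexposed handle is constrained only by its failed comparisons. A layer with $\ell$ rows has used at least $2\ell(\ell-1)$ comparisons, so a handle has at most $N/4$ of them when it is created. By the second rule it has at most $N/4+1\le N/2$ for as long as it is unexposed. This gives the first statement.

It follows that a comparison involving an unexposed handle succeeds with probability at most $2/N$. So the first rule exposes at most $4W/N$ handles in expectation. The second rule exposes at most $8W/N$. Now apply Claim~\ref{clm:cascade}.
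\end{proof}

We identify an opened row with the indicator vector in $\F_2^X$ of its four variables.

\begin{claim}\label{clm:indep}
Under $\calD_1$, with probability at least $0.9$, the rows that are opened during the game are linearly independent.
\end{claim}
\begin{proof}
Let $J=\lfloor N/1000\rfloor$. By Claim~\ref{clm:fresh}, the probability of more than $J$ opening steps is at most $12W/(NJ)\le0.024$. We consider the first $J$ steps.

Let $y$ be uniform in $\{-1,1\}^X$, and for $v\in\F_2^X$ write $y^v=\prod_{x:v_x=1}y_x$. Put
\[\beta_i=\frac1N\sum_{x\in X_i}y_x,\qquad \beta=\sum_{i=1}^4\beta_i^2.\]
Let $R_j$ be the list of rows opened in the first $j$ steps, and define
\[U_j=\prod_{v\in R_j}(1+y^v),\qquad \Psi_j=\Ex_y\left[U_j\,(1+12\beta)^{J-j}\right].\]
If the game ends after $j<J$ steps, we keep $\Psi$ constant from then on. Note that $\Ex_yU_j$ is the number of subsets of $R_j$ that sum to zero, including the empty one, and that this number is at most $\Psi_j$.

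We show that $\Psi_j$ is a supermartingale. Condition on the transcript just before step $j+1$, which determines the rows to be opened, and let $\phi=U_j(1+12\beta)^{J-j-1}$. The function $\phi$ is nonnegative. It is also a polynomial in $y$ with nonnegative coefficients, so $\Ex_y[\phi\,y^v]\ge0$ for every $v$.

The step opens one or two rows, and these have at most three nonempty subsets. By Claim~\ref{clm:cascade}, the sum of each such subset has the form $v+e_x+e_{x'}$, where $v$ is already determined and $x,x'$ are the variables of two distinct unexposed handles. (If the subset consists of two rows, their shared handle cancels.) Let $i,i'$ be the types of these handles. By Claim~\ref{clm:fresh}, each value of $(x,x')$ has probability at most $4/N^2$. Since all the terms are nonnegative,
\[\Ex_{x,x'}\Ex_y[\phi\,y^vy_xy_{x'}]\le\frac4{N^2}\sum_{x\in X_i,\,x'\in X_{i'}}\Ex_y[\phi\,y^vy_xy_{x'}]=4\,\Ex_y[\phi\,y^v\beta_i\beta_{i'}]\le4\,\Ex_y[\phi\beta].\]
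Summing over the subsets, the conditional expectation of $\Psi_{j+1}$ is at most $\Ex_y[\phi(1+12\beta)]=\Psi_j$.

Each $\beta_i$ is an average of $N$ independent signs. For a standard Gaussian $Z$ and $0\le a<N/2$,
\[\Ex e^{a\beta_i^2}=\Ex e^{\sqrt{2a}\,Z\beta_i}\le\Ex e^{aZ^2/N}=(1-2a/N)^{-1/2}.\]
Therefore $\Psi_0\le\Ex_ye^{12J\beta}\le(1-24J/N)^{-2}<1.05$. The expected number of nonempty subsets that sum to zero is thus less than $0.05$, and the claim follows.
\end{proof}

\begin{proofof}{Lemma~\ref{lem:game}}
Call a complete transcript, including the exposures, \emph{good} if its opened rows are linearly independent. We show that a good transcript has the same probability under $\calD_0$ and $\calD_1$. The lemma then follows from Claim~\ref{clm:indep}.

Fix a good transcript. Let $M$ be the matrix over $\F_2$ with a row for each row of the game, a column for each variable, and a column for each unexposed handle. A row of $M$ has ones at its unexposed handles and at the variables of its exposed handles.

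The rows of $M$ are linearly independent. Indeed, a nonempty set of rows that sums to zero cannot consist only of opened rows. Take the last created unopened row in the set. It has at most one exposed handle, so one of the three handles created with it is unexposed. This handle belongs to no earlier row and to no opened row. Hence its column has exactly one nonzero entry in the set, which is a contradiction.

The layers and the variables given by \textsf{Draw} have the same distribution under $\calD_0$ and $\calD_1$. Fix a choice of them that is consistent with the transcript. The transcript then occurs exactly when the exposed masks and the values of the rows are as recorded. Under $\calD_1$ these elements of $\Gamma$ are uniform and independent.

Under $\calD_0$, given the exposed masks, the vector of values is a known vector plus $M\theta$. Here $\theta$ has the entry $\sigma(x)$ for each variable $x$, and the entry $\sigma(x(z))+o(z)$ for each unexposed handle $z$. These entries are uniform and independent. Since $M$ has full row rank, $M\theta$ is uniform. So the transcript has the same probability in both cases.
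\end{proofof}

\end{document}
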